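\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\ee}{\mathbf e}
\newcommand{\hh}{\mathbf h}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

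\title{Model knot solutions for arbitrary Nahm poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the model knot solutions of the twisted Kapustin--Witten equations for every compact simple group, every twisting parameter $t\in\mathbb{RP}^1$, every Nahm pole, principal or not, and every nondegenerate way of tilting the pole. In general there is no rotational symmetry. The solutions of a given weight are parametrized by a Slodowy variety, and we determine exactly when it is nonempty. This extends the existence theorem of Dimakis for $SU(2)$ and $0<t<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected simple Lie group of adjoint type, $A$ a $G$-connection on a four-manifold and $\phi$ an adjoint-valued $1$-form. With $\mathcal A=A+i\phi$, the twisted Kapustin--Witten equations \cite{KW} are
\begin{equation}\label{KW}
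e^{i\theta}F_{\mathcal A}=\overline{\star\, e^{i\theta}F_{\mathcal A}},\qquad d_A\star\phi=0 .
\end{equation}
The twisting parameter is $t=\cot\theta\in\mathbb{RP}^1$, and $\theta=\pi/4$ is the untwisted case. We work on $\R^3\times\R^+$, with oriented coordinates $(x_1,x_2,x_3,y)$.

In the approach to the Jones polynomial of Witten \cite{W} and Gaiotto--Witten \cite{GW}, one imposes a Nahm pole at $y=0$ and a further singularity along a knot. That singularity is specified by a \emph{model knot solution}: a solution invariant under dilations and $x_1$-translations, with a Nahm pole along the boundary away from the $x_1$-axis. For $\theta=\pi/4$, Witten found these solutions explicitly when $\g=\mathfrak{su}(2)$. Higher rank was studied by Henningson \cite{Hen} and by Mikhaylov \cite{Mik}, who proposed a general formula and proved it for $\mathfrak{su}(n)$. These models underlie the analysis in \cite{MW2,HM1,HM2}. Dimakis \cite{Dim} proved that for $\g=\mathfrak{su}(2)$ a model of each charge exists for every $\theta\in(0,\pi/2)$, and left open the cases $\theta=0,\pi/2$.

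All of these constructions use the principal Nahm pole and a rotationally symmetric ansatz, which leads to ordinary differential equations. However, a Nahm pole can be attached to any homomorphism $\varrho:\mathfrak{su}(2)\to\g$ \cite{MW1}, and Gaiotto and Witten observed that it can also be rotated among the components of $A$ and $\phi$. In this paper we find all the model solutions in this generality.

Write $D_\nu=\pa_\nu+A_\nu$, and let $(j,k,l)$ always denote a cyclic permutation of $(1,2,3)$. A \emph{tilt} is a constant orthogonal substitution
\[
(D_1,D_2,D_3,\phi_1,\phi_2,\phi_3,\phi_y)\longmapsto(P_0,P_1,P_2,P_3,Q_1,Q_2,Q_3)
\]
that turns \eqref{KW}, viewed as seven linear relations among commutators, into
\begin{equation}\label{tilt}
[D_y+iP_0,P_j+iQ_j]=i[P_k-iQ_k,P_l-iQ_l],\qquad [D_y,P_0]+\sum_j[P_j,Q_j]=0 .
\end{equation}
For example, one may take
\begin{equation}\label{example}
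P_0=\phi_y,\qquad P_j+iQ_j=e^{i\beta_j}(D_j+i\phi_j),\qquad \beta_1+\beta_2+\beta_3=2\theta-\pi/2 .
\end{equation}
The tilt used in \cite{Dim} has $\beta_1=\beta_2=\beta_3=\beta$ with $|\beta|<\pi/6$. Since \eqref{KW} is a reduction of the $\mathrm{Spin}(7)$ instanton equation, the tilts for a given $\theta$ form an orbit of $G_2$, although we shall not use this.

For $x_1$-invariant fields we drop $\pa_1$ and work on $\R^3_+=\{(x_2,x_3,y):y>0\}$. Then $P_a=X_a+p_a$ and $Q_j=Y_j+q_j$, where $X_a,Y_j$ are constant vector fields tangent to the boundary and $p_a,q_j$ are $\g$-valued functions. The \emph{rank} of the tilt is the dimension of the span of the $X_a$. The nondegenerate, and generic, case is rank two. For \eqref{example} this means $\cos\beta_2\cos\beta_3\neq0$.

Fix $\varrho$, that is, elements $\mathfrak t_j\in\g$ with $[\mathfrak t_k,\mathfrak t_l]=\mathfrak t_j$. The \emph{pure Nahm pole} $p_a=A_y=0$, $q_j=\mathfrak t_j/y$ solves \eqref{tilt}. Let $R$ be the distance to the origin of $\R^3_+$, and put $\sigma=y/R$. A \emph{collar} is a set $\{0<\sigma<\sigma_0\}$. We call a solution \emph{homogeneous} if its coefficients are homogeneous of degree $-1$, and a gauge transformation homogeneous if it has degree $0$.

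\begin{definition}\label{def}
A \emph{model knot solution} is a smooth homogeneous solution on $\R^3_+$, together with a smooth homogeneous $G$-valued gauge $u$ on a collar in which, for some $\epsilon>0$,
\begin{equation}\label{bc}
|p_a|\le C\sigma^\epsilon/R,\qquad |q_j-\mathfrak t_j/y|+|A_y|\le C\sigma^\epsilon/y .
\end{equation}
Here an operator $P$ is written in the gauge $u$ as $u^{-1}Pu$. Two such solutions are \emph{equivalent} if a homogeneous gauge transformation $\gamma$ carries the first to the second and $u'^{-1}\gamma u\to1$ uniformly as $\sigma\to0$.
\end{definition}

The answer is stated in terms of the $\mathfrak{sl}_2$-triple and the Slodowy slice
\[
\hh=-2i\mathfrak t_1,\qquad \ee=\mathfrak t_2-i\mathfrak t_3,\qquad \ff=-\mathfrak t_2-i\mathfrak t_3,\qquad S=\ee+\ker\ad\ff\subset\g_\C .
\]
Let $\iota=\exp(\pi i\hh)$, and let $K\subset G$ be the identity component of its centralizer. Thus $\kk_\C$ is the sum of the even eigenspaces of $\ad\hh$. If $M\in\g_\C$ satisfies $\exp(2\pi iM)=\iota$, then $M$ is a semisimple element of $\kk_\C$ with integer eigenvalues on $\kk_\C$. Let $\n_M\subset\kk_\C$ be the sum of the positive eigenspaces of $\ad M$. The coset $M+\n_M$ is the orbit of $M$ under $\exp\n_M$. Finally, a tilt of rank two has a parameter $\lambda\in\C$, defined in \eqref{lambda}. For \eqref{example} it is $\lambda=\frac12(\tan\beta_2+\tan\beta_3)$.

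\begin{theorem}\label{main}
For every $G$, $\theta$ and $\varrho$, and every tilt of rank two, the equivalence classes of model knot solutions are in bijection with
\[
Z_\lambda=\bigl\{(N,\,M+\n_M)\ :\ \exp(2\pi iM)=\iota,\ \ N\in S\cap(\lambda M+\n_M)\bigr\}.
\]
For $\lambda\ne0$ this is simply the set of $N\in S$ with $\exp(2\pi iN/\lambda)=\exp(\pi i\hh)$. Every class has a representative for which \eqref{bc} holds for all $\epsilon<1$, and continues to hold after any number of applications of $R\pa_2$, $R\pa_3$ and $y\pa_y$.
\end{theorem}

We call the $K_\C$-conjugacy class of $M$ the \emph{weight} of the solution. It is represented by an element $\mu$ such that $\mu-\hh/2$ is a coweight.

\begin{corollary}\label{cor}
Assume that the tilt has rank two.
\begin{enumerate}
\item A model knot solution of weight $\mu$ exists if and only if $\ee$ is $K_\C$-conjugate to an element of $\n_\mu$. The solutions of weight $\mu$ are then parametrized by a smooth variety of complex dimension $2\dim\n_\mu-\dim (K_\C\cdot\ee)$.
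\item If $\varrho$ is principal, then up to gauge there is exactly one model knot solution of weight $\hh/2+\omega$ for each dominant coweight $\omega$, and there are no others.
\item For the tilts \eqref{example} with $\beta_2=\beta_3$, every model knot solution is invariant, up to gauge, under rotations about the knot.
\end{enumerate}
\end{corollary}

For $\g=\mathfrak{su}(2)$, magnetic charge $k$ corresponds to $\omega=k\hh/2$. So (2) and (3) extend \cite[Theorem 1.1]{Dim} from $|\beta|<\pi/6$ to all $\beta$ with $\cos\beta\neq0$, and add uniqueness. This covers every $\theta$, including $0$ and $\pi/2$. For other Nahm poles the models can have moduli. For instance, let $G$ be of type $D$ or $E$, let $\ee$ be subregular and let $\mu$ be regular. Then the models are parametrized by the minimal resolution of the Kleinian singularity if $\lambda=0$, and by a smoothing of it if $\lambda\ne0$; see \cite{Sl}.

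Our second theorem examines the two remaining hypotheses, homogeneity and rank.

\begin{theorem}\label{second}\leavevmode
\begin{enumerate}
\item Suppose that the tilt has rank two and $\lambda\ne0$. Consider a smooth solution on $\R^3_+$, not assumed homogeneous, that satisfies $|A|+|\phi|\le C/y$ and satisfies \eqref{bc} in some gauge on a collar. Then it is gauge equivalent to a model knot solution.
\item If the tilt has rank one, every model knot solution is gauge equivalent to the pure Nahm pole.
\item If the tilt has rank zero, each point of $Z_1$ gives a model knot solution, but there can be infinite-dimensional families of others.
\end{enumerate}
\end{theorem}

Thus the rank hypothesis in Theorem \ref{main} cannot be dropped. We do not classify the solutions in rank zero. Part (1) should be contrasted with the untwisted case $\lambda=0$, where Taubes \cite{Ta} constructed solutions that interpolate between different models.

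The proof of Theorem \ref{main} has three parts. In Section \ref{s2} a maximum principle reduces the equations to a Hermitian Yang--Mills system of the kind found in \cite{W,GW}. In Section \ref{s3} we extract the pair $(N,M+\n_M)$ from a solution and show that it determines the solution. That a tilted principal Nahm pole defines an oper is an idea of \cite{GW}, developed by He and Mazzeo \cite{HM3}. Slodowy slices play a similar role for Nahm's equations in the work of Kronheimer \cite{Kr} and Bielawski \cite{Bi}. In Section \ref{s4} we realize each pair. The pair provides an explicit approximate solution, which we correct using Donaldson's solution of the Dirichlet problem \cite{Don} and a barrier. No deformation in $\theta$ is involved.

\section{The twisted Bogomolny equations}\label{s2}

We regard $G_\C$ as a group of matrices through the adjoint representation, so that $G$ is unitary, and we write $\|\cdot\|$ for the operator norm. An element $s\in i\g$ has symmetric spectrum, so $\log\|e^s\|=\|s\|$. Hence $\|\gamma\|\ge1$ for $\gamma\in G_\C$, with equality exactly when $\gamma\in G$.

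\subsection{Reducing the equations}
In terms of $Z_\nu=D_\nu+i\phi_\nu$ and $\bar Z_\nu=D_\nu-i\phi_\nu$, the equations \eqref{KW} read $e^{2i\theta}[Z_y,Z_j]=-[\bar Z_k,\bar Z_l]$ and $\sum_\nu[D_\nu,\phi_\nu]=0$. This shows that \eqref{example} is a tilt. For any tilt, orthogonality gives
\[
\pa_y^2+\sum_aX_a^2+\sum_jY_j^2=\Delta:=\pa_2^2+\pa_3^2+\pa_y^2 .
\]
We shall use Kato's inequality in the following form. Suppose that each operator $\nabla_m$ is a constant vector field plus a skew-Hermitian function, and that the squares of the vector fields sum to $\Delta$. Then $\Delta|v|\ge-|\sum\nabla_m^2v|$ in the sense of distributions. We also record that
\begin{equation}\label{laplace}
\Delta\bigl(R^\nu f(\sigma)\bigr)=R^{\nu-2}\bigl(\nu(\nu+1)f+(1-\sigma^2)f''-2\sigma f'\bigr).
\end{equation}

\begin{lemma}\label{liouville}
Let $w$ be continuous and subharmonic on $\R^3_+$, with $0\le w\le C(1+R^{-1})$. If $w\to0$ at every boundary point other than the origin, then $w=0$.
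\end{lemma}

\begin{proof}
For $f=1+4\sigma-\sigma^2$ and $\nu\in\{1/2,-3/2\}$, the bracket in \eqref{laplace} equals $-\frac54-5\sigma+\frac{21}4\sigma^2<0$. So $b=(R^{1/2}+R^{-3/2})f$ is positive and superharmonic, and $w/b\to0$ as $R\to0$ or $R\to\infty$. The maximum principle gives $w\le cb$ for every $c>0$.
\end{proof}

Let $\eta^j$ be the skew $4\times4$ matrix with $\eta^j_{j0}=\eta^j_{kl}=1$ and no other independent nonzero entries. The real and imaginary parts of \eqref{tilt} are
\begin{equation}\label{quat}
[D_y,Q_j]+[Q_k,Q_l]=\sum_{a<b}\eta^j_{ab}[P_a,P_b],\qquad [D_y,P_a]=\sum_{b,j}\eta^j_{ab}[P_b,Q_j].
\end{equation}

\begin{lemma}\label{vanish}
If $X_a=0$, then $p_a=0$ for every model knot solution, and for every solution as in Theorem \ref{second}(1).
\end{lemma}

\begin{proof}
The matrices $\eta^j$ satisfy
\[
(\eta^j)^2=-1,\qquad \eta^j\eta^k=-\eta^k\eta^j=-\eta^l,\qquad \sum_j\eta^j_{ab}\eta^j_{cd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}-\varepsilon_{abcd}.
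\]
Commute the second equation in \eqref{quat} with $D_y$ and substitute both equations. By the Jacobi identity, the terms containing $[P_b,[Q_k,Q_l]]$ cancel and the term containing $\varepsilon_{abcd}$ vanishes. What remains is
\[
[D_y,[D_y,P_a]]+\sum_j[Q_j,[Q_j,P_a]]+\sum_b[P_b,[P_b,P_a]]=0 .
\]
If $X_a=0$, then $|p_a|$ is gauge invariant, and it is subharmonic by Kato's inequality. It is bounded by $C/R$, and by \eqref{bc} it vanishes on the punctured boundary. Apply Lemma \ref{liouville}.
\end{proof}

The $\eta^j$ form a basis of the anti-self-dual $2$-forms on $\R^4$. Therefore \eqref{quat} is preserved if the $P_a$ are rotated by an element of $SO(4)$ and the $Q_j$ by the induced element of $SO(3)$. The effect on the $\mathfrak t_j$ is undone by a constant change of $u$. Until Section \ref{last} the tilt has rank two, and we fix a rotation after which $X_0=X_1=0$. Then $X_2$ and $X_3$ are independent, and $P_0=P_1=0$ by Lemma \ref{vanish}. For the tilt of \cite{Dim} this says that $\phi_y=0$ and $A_1=\tan\beta\,\phi_1$, which is assumed there.

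\subsection{The Hermitian Yang--Mills structure}
Put
\[
\E_1=P_2+iP_3,\qquad \E_2=Q_2-iQ_3,\qquad \E_3=D_y-iQ_1 .
\]
Write $\E_i=\xi_i+m_i$, where $\xi_i$ is a constant complex vector field, and set $\E_i^\dagger=\bar\xi_i-m_i^*$. Then $\sum\xi_i\bar\xi_i=\Delta$, and \eqref{quat} becomes
\begin{equation}\label{HYM}
[\E_i,\E_{i'}]=0\quad\text{for all }i,i',\qquad \Omega:=\sum_i[\E_i,\E_i^\dagger]=0 .
\end{equation}
Since $X_2$ and $X_3$ are independent, there is a unique linear function $z:\R^3\to\C$ with $\xi_1z=\xi_3z=0$ and $\xi_1\bar z=1$. In the coordinates $(z,y)$, which we use from now on unless stated otherwise,
\begin{equation}\label{lambda}
\xi_1=\pa_{\bar z},\qquad \xi_2=\lambda\pa_z+c_2\pa_{\bar z},\qquad \xi_3=\pa_y+c_3\pa_{\bar z}
\end{equation}
for some constants $\lambda,c_2,c_3\in\C$. For \eqref{example} we have $2z=x_2/\cos\beta_2+ix_3/\cos\beta_3$, which gives the stated value of $\lambda$. We call the ray $z=0$ the \emph{axis}. Collars are always taken thin enough that $|z|$ is comparable to $R$.

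Set $\D_1=\E_1$, $\D_2=\E_2-c_2\E_1$ and $\D_3=\E_3-c_3\E_1$. By a \emph{triple} we mean three commuting operators
\[
\D=(\pa_{\bar z}+\alpha_1,\ \lambda\pa_z+\alpha_2,\ \pa_y+\alpha_3)
\]
with smooth $\g_\C$-valued coefficients. A triple determines the $\E_i$, hence $(A,\phi)$, and it is a solution exactly when $\Omega(\D)=0$. Complex gauge transformations act on triples by conjugation. The boundary condition \eqref{bc} is equivalent to
\begin{equation}\label{bc2}
|\alpha_1|\le C\sigma^\epsilon/R,\qquad |y\alpha_2-\ee|+|y\alpha_3-\hh/2|\le C\sigma^\epsilon .
\end{equation}

\subsection{Comparing two solutions}
Let the $\E_i$ act on functions with values in any Hermitian vector space, and suppose that $\E_iv=0$ for all $i$. Then $\bar\xi_i|v|^2=\langle v,\E_i^\dagger v\rangle$, so
\begin{equation}\label{bochner}
\Delta|v|^2=\sum_i|\E_i^\dagger v|^2+\langle v,\Omega v\rangle,\qquad \bigl|\nabla|v|^2\bigr|^2\le|v|^2\sum_i|\E_i^\dagger v|^2 .
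\end{equation}
This gives a version of a standard inequality; compare \cite{Don,Sim}.

\begin{lemma}\label{compare}
If $\D'=\gamma\D\gamma^{-1}$, then in the sense of distributions
\[
\Delta\log\|\gamma\|^2\ge-\|\Omega(\D)\|-\|\Omega(\D')\| .
\]
If $\D$ and $\D'$ are solutions on $\R^3_+$, $\gamma$ is bounded, and $\|\gamma\|\to1$ as $\sigma\to0$, then $\gamma$ takes values in $G$.
\end{lemma}

\begin{proof}
The symmetric power $v=\mathrm{Sym}^n\gamma$ is annihilated by the operators that $\D$ and $\D'$ induce on $\mathrm{Hom}(\mathrm{Sym}^n\g_\C,\mathrm{Sym}^n\g_\C)$. By \eqref{bochner}, its Hilbert--Schmidt norm satisfies $\Delta\log|v|^2\ge-n\|\Omega(\D)\|-n\|\Omega(\D')\|$. As $n\to\infty$, $n^{-1}\log|v|^2\to\log\|\gamma\|^2$ uniformly. The last statement follows from Lemma \ref{liouville}.
\end{proof}

\section{Holomorphic data}\label{s3}

Let $\g_m\subset\g_\C$ be the $m$-eigenspace of $\ad\hh$. Recall that $\g_\C=[\ee,\g_\C]\oplus\ker\ad\ff$, that $\ker\ad\ff\subset\g_{\le0}$, and that $\ad\ee$ is injective on $\g_{<0}$.

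\subsection{A normal form near the boundary}
We say that a triple is in \emph{normal form} if it equals
\begin{equation}\label{normal}
y^{-\hh/2}\circ\bigl(\pa_{\bar z},\ \lambda\pa_z+B(z),\ \pa_y\bigr)\circ y^{\hh/2},
\end{equation}
where $B$ is holomorphic and $B+\lambda\hh/(2z)$ takes values in $S$. For $N\in S\cap\kk_\C$, let $\D^N$ be the triple \eqref{normal} on $\{z\neq0\}$ with
\[
B=B_N:=z^{-1}\bigl(\Ad(z^{\hh/2})N-\lambda\hh/2\bigr).
\]
If $N=\ee+\sum_{n\ge0}N_{-2n}$ with $N_m\in\g_m$, the coefficients of $\D^N$ are
\begin{equation}\label{DN}
\alpha_1=0,\qquad \alpha_2=\frac{\ee}{y}+\frac1z\Bigl(\sum_{n\ge0}(y/z)^nN_{-2n}-\frac{\lambda\hh}2\Bigr),\qquad \alpha_3=\frac{\hh}{2y}.
\end{equation}
So $\D^N$ is homogeneous and satisfies \eqref{bc2}.

\begin{lemma}\label{rigid}
If $\gamma$ conjugates one triple in normal form to another, and $\gamma\to1$ as $y\to0$, then $\gamma=1$.
\end{lemma}

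\begin{proof}
The first and third operators force $\gamma=y^{-\hh/2}v(z)y^{\hh/2}$ with $v$ holomorphic. Since $\gamma\to1$, we have $v=e^\nu$ with $\nu\in\g_{<0}$. Suppose that $\nu\ne0$, and let $\nu_m$ be its highest nonzero component. The two functions $B$ differ by an element of $\ker\ad\ff$ whose component in $\g_{m+2}$ is $[\nu_m,\ee]$. Hence $[\nu_m,\ee]=0$, so $\nu_m=0$, a contradiction.
\end{proof}

\begin{proposition}\label{normalform}
Let $\D$ be a triple on a collar that satisfies \eqref{bc2} with $0<\epsilon<1/2$. There are $N\in S\cap\kk_\C$ and, on a smaller collar, a smooth $G_\C$-valued map $g=1+O(\sigma^\epsilon)$ such that $g^{-1}\D g=\D^N$. Both are unique. If $\D$ is homogeneous, so is $g$.
\end{proposition}

\begin{proof}
Uniqueness, and hence the last statement, follow from Lemma \ref{rigid}. We first construct $g$ on $W\times(0,y_0)$, where $W$ is a disc of radius $1/2$ centered on $|z|=1$. We shrink $W$ and $y_0$ finitely many times, and all constants depend only on those in \eqref{bc2}. Put $\Theta(x)=x/(e^x-1)$, so that $(\pa e^\chi)e^{-\chi}=\Theta(\ad\chi)^{-1}\pa\chi$ for any derivation $\pa$.

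\emph{Step 1: removing $\alpha_1$.} Let $Tv(z)=\pi^{-1}\int_Wv(w)(z-w)^{-1}$ be the Cauchy transform. For each small $y$, the contraction principle in $C(\overline W)$ gives a solution $\chi=O(y^\epsilon)$ of
\[
\chi=-T\bigl(\Theta(\ad\chi)\alpha_1\bigr).
\]
It depends smoothly on $y$ in $C(\overline W)$, and it is smooth in the interior by ellipticity. The triple $e^{-\chi}\D e^\chi$ has $\alpha_1'=0$, so its other coefficients $\alpha_2',\alpha_3'$ are holomorphic in $z$. We claim that they still satisfy \eqref{bc2} on a smaller disc.

Since $\pa_zT$ is bounded on $L^2(W)$, we have $\pa_z\chi=O(y^\epsilon)$ in $L^2(W)$. Thus $y\alpha_2'-\ee=O(y^\epsilon)$ in $L^2(W)$, and hence uniformly on a smaller disc. Next, $r=y\alpha_3'-\hh/2$ is continuous on $\overline W$ and satisfies
\[
|r-y\pa_y\chi|\le Cy^\epsilon(1+|r|).
\]
On the circle $\pa W$, the function $r$ has only nonnegative Fourier modes. The function $y\pa_y\chi$ has only negative ones, because functions in the range of $T$ extend holomorphically outside $W$ and vanish at infinity. The two are therefore orthogonal, and
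\[
\|r\|_{L^2(\pa W)}\le Cy^\epsilon\bigl(1+\|r\|_{L^2(\pa W)}\bigr).
\]
For small $y$, Cauchy's formula now gives $r=O(y^\epsilon)$ on a smaller disc.

\emph{Step 2: removing $r$.} A further transformation $e^\chi$ makes $\alpha_3=\hh/(2y)$ provided that
\[
y\pa_y\chi+\tfrac12[\hh,\chi]=-\Theta(\ad\chi)r .
\]
We solve this among functions holomorphic in $z$, with the norm $\sup y^{-\epsilon}|\chi|$. On $\g_m$, the operator $y\pa_y+m/2$ has a right inverse of norm at most $|\epsilon+m/2|^{-1}$: integrate from $0$ if $m\ge0$, and from $y_0$ if $m<0$. For small $y_0$ the contraction principle gives $\chi=O(y^\epsilon)$. Afterwards we still have $\alpha_1=0$, and $y\alpha_2=\ee+O(y^\epsilon)$ by Cauchy's estimates. The commutation relations now show that the triple has the form \eqref{normal}, where $B$ is bounded and holomorphic with values in $\ee+\g_{\le1}$.

\emph{Step 3: moving $B$ into the slice.} This is the reduction of Drinfeld and Sokolov \cite{DS}. Let $m\le1$, and let $\nu(z)\in\g_{m-2}$ be holomorphic. The transformation $y^{-\hh/2}e^\nu y^{\hh/2}=1+O(y^{1/2})$ adds $[\ee,\nu]$ to the component of $B$ in $\g_m$, and does not change the higher components. Taking $m=1,0,-1,\dots$ in turn, we reach normal form.

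\emph{Step 4: gluing.} Both \eqref{bc2} and the notion of normal form are invariant under dilations. So the construction applies near every $z_0\ne0$, uniformly after rescaling by $|z_0|$. By Lemma \ref{rigid}, the local transformations agree on overlaps. We obtain $g=1+O(\sigma^\epsilon)$ on a collar, and a holomorphic function $B$ on $\C^*$ whose component in $\g_m$ is bounded by $C|z|^{m/2-1}$. By its Laurent expansion, this component vanishes for odd $m$ and is a constant times $z^{m/2-1}$ for even $m$. Hence $B=B_N$ for some $N\in S\cap\kk_\C$.
\end{proof}

\subsection{Extension across the axis}
Let $(\D,u)$ be a model knot solution. Decreasing $\epsilon$ if necessary, apply Proposition \ref{normalform} to $u^{-1}\D u$. The map $F_\pa=ug\,y^{-\hh/2}$ satisfies
\[
F_\pa^{-1}\D F_\pa=(\pa_{\bar z},\ \lambda\pa_z+B_N,\ \pa_y),\qquad F_\pa(\kappa x)=F_\pa(x)\kappa^{-\hh/2}\quad(\kappa>0).
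\]
Extend it to $\{z\ne0\}$ by solving $\D_3F_\pa=0$ along the half-lines $z=\text{const}$. Both identities persist, because the $\D_i$ commute and are homogeneous. The function $z^{\hh/2}z^{-M}$ is single valued exactly when $\exp(2\pi iM)=\iota$. For such $M$, put $F_M=F_\pa z^{\hh/2}z^{-M}$. Then
\begin{equation}\label{DNM}
F_M^{-1}\D F_M=\D^{N,M}:=\bigl(\pa_{\bar z},\ \lambda\pa_z+z^{-1}\Ad(z^M)(N-\lambda M),\ \pa_y\bigr).
\end{equation}
Note that $\D^{N,M}$ is smooth across the axis if and only if $N-\lambda M\in\n_M$.

\begin{proposition}\label{axis}
The elements $M$ for which $F_M$ extends to a smooth map $\R^3_+\to G_\C$ form exactly one coset $M+\n_M$, and $(N,M+\n_M)\in Z_\lambda$.
\end{proposition}

\begin{proof}
For $z\in\C$, let $V_z$ be the set of $G_\C$-valued solutions of $\D_3F=0$ on the half-line over $z$. The operator $\D_1$ makes $V$ a holomorphic principal $G_\C$-bundle over $\C$. Dilations act on $V$ by $F\mapsto F(\,\cdot\,/\kappa)$. Their generator is a $G_\C$-invariant holomorphic lift of $z\pa_z$. It therefore integrates to a holomorphic action of $w\in\C$, with $\kappa=e^w$. Over $\C^*$ this action is $w\cdot F_\pa(z)=F_\pa(e^wz)e^{w\hh/2}$. Hence $w=4\pi i$ acts trivially over $\C^*$, and so on all of $V$.

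Choose $v_0\in V_0$, and define $M\in\g_\C$ by $w\cdot v_0=v_0e^{wM}$. For imaginary $w$, the maps $v\mapsto(w\cdot v)e^{-wM}$ form a holomorphic circle action that fixes $v_0$. By Cartan's linearization theorem, this action is linear in suitable holomorphic coordinates at $v_0$. An invariant line transverse to the fibre is the graph of an equivariant local holomorphic section. By analytic continuation in $w$, it extends to a holomorphic section $F$ over $\C$ with $F(\kappa x)=F(x)\kappa^{-M}$.

The holomorphic function $c(z)=F_\pa^{-1}F$ satisfies $c(\kappa z)=\kappa^{\hh/2}c(z)\kappa^{-M}$. Multiplying $F$ by a constant, and conjugating $M$ accordingly, we may assume that $c(1)=1$. Then $c=z^{\hh/2}z^{-M}$. Thus $\exp(2\pi iM)=\iota$, and $F_M=F$ is smooth. By \eqref{DNM}, $N-\lambda M\in\n_M$.

Finally, $F_{M'}$ extends if and only if $d=z^{M'}z^{-M}$ extends to $z=0$ as a holomorphic $G_\C$-valued map. Since $d^{-1}\pa_zd=z^{-1}\Ad(z^M)(M'-M)$, this holds if and only if $M'-M\in\n_M$.
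\end{proof}

\begin{remark}\label{weight}
Along the axis, $y\pa_yF_M=-F_MM$, so $y\alpha_3$ is conjugate to $M$ there. For $\g=\mathfrak{su}(2)$ and weight $(k+1)\hh/2$, the second operator in \eqref{DNM} is $\lambda\pa_z+z^k(N-\lambda M)$. This is the holomorphic gauge used in \cite{W,Dim}.
\end{remark}

\subsection{Uniqueness}

\begin{proposition}\label{injective}
Two model knot solutions are equivalent if and only if they determine the same point of $Z_\lambda$.
\end{proposition}

\begin{proof}
If $\gamma$ is an equivalence, Lemma \ref{rigid} gives $u'g'=\gamma ug$ and $N'=N$. Then $F'_\pa=\gamma F_\pa$, so the cosets agree.

Conversely, suppose that the two points agree. Then $\gamma=F'_MF_M^{-1}$ is smooth and homogeneous on $\R^3_+$, and $\gamma\D\gamma^{-1}=\D'$ by \eqref{DNM}. On a collar, $u'^{-1}\gamma u=g'g^{-1}\to1$. In particular $\gamma$ is bounded, so by Lemma \ref{compare} it takes values in $G$.
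\end{proof}

\section{A priori estimates and existence}\label{s4}

Fix $(N,M+\n_M)\in Z_\lambda$. We construct a model knot solution with these data.

\subsection{The approximate solution}
The triple $\D^{N,M}$ is smooth on $\R^3_+$. Away from the axis, the map $\Gamma=z^Mz^{-\hh/2}y^{\hh/2}$ satisfies
\[
\Gamma^{-1}\D^{N,M}\Gamma=\D^N,\qquad \Gamma(\kappa x)=\kappa^M\Gamma(x).
\]
Take the polar decomposition $R^{-M}\Gamma=e^\psi u$, where $\psi\in i\g$ and $u\in G$ are homogeneous. Let $\zeta(\sigma)$ be a cutoff that is supported in a collar and equals $1$ on a smaller collar. Put
\[
\Gamma_0=R^Me^{\zeta\psi},\qquad \D^0=\Gamma_0^{-1}\D^{N,M}\Gamma_0 .
\]
Then $\D^0$ is a smooth homogeneous triple on $\R^3_+$, and $u^{-1}\D^0u=\D^N$ on the smaller collar.

By \eqref{DN}, $\D^N$ differs from the pure Nahm pole by a term that is smooth up to the punctured boundary. The pure Nahm pole is a solution, so $y\,\Omega(\D^N)$ is also smooth up to the punctured boundary. By homogeneity,
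\begin{equation}\label{error}
\|\Omega(\D^0)\|\le \frac{C}{yR}\qquad\text{on }\R^3_+ .
\end{equation}

\subsection{The Dirichlet problem}
We use two results on Hermitian Yang--Mills metrics.
\begin{itemize}
\item[(a)] \cite[Theorem 1]{Don}. Let $E$ be a holomorphic vector bundle over a compact connected K\"ahler manifold with nonempty boundary. Every smooth Hermitian metric on $E$ over the boundary has a unique smooth extension $H$ with $\Lambda F_H=0$.
\item[(b)] \cite[Proposition 1]{BS}, \cite[Theorem C.1]{JW}. Let $H=H_0e^{2s}$, with $\tr s=0$, satisfy $\Lambda F_H=0$ on a ball in $\C^n$. Then each derivative of $s$ is bounded on a smaller ball in terms of $\sup|s|$ and of bounds for the Chern connection of $H_0$ and its derivatives.
\end{itemize}
They apply here for the following reason. The squares of the six vector fields $\operatorname{Re}\xi_i$, $\operatorname{Im}\xi_i$ sum to $\Delta$. These fields are therefore the projections to $\R^3$ of a constant orthonormal frame on $\R^3\times\mathbb T^3$, where $\mathbb T^3$ is a flat torus. Declaring the lifts of the $\xi_i$ to be of type $(0,1)$ makes this product a flat K\"ahler manifold. The $\E_i$ then define a $\mathbb T^3$-invariant holomorphic structure on the trivial bundle with fibre $\g_\C$. For an invariant metric $H=e^{2s}$, the equation $\Lambda F_H=0$ reads
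\begin{equation}\label{metric}
\sum_i[\E_i,H^{-1}\E_i^\dagger H]=0,\qquad\text{that is,}\qquad\Omega(e^s\D e^{-s})=0 .
\end{equation}

\begin{lemma}\label{dirichlet}
On each closed ball $U\subset\R^3_+$ there is a smooth map $s:U\to i\g$ with $s|_{\pa U}=0$ and $\Omega(e^s\D^0e^{-s})=0$.
\end{lemma}

\begin{proof}
Apply (a) on $U\times\mathbb T^3$ with boundary value $1$. By uniqueness, the solution $H=e^{2s}$ is $\mathbb T^3$-invariant. We must show that the Hermitian matrix $s$ lies in $i\g$. The trace of \eqref{metric} shows that $\tr s$ is harmonic, and hence zero.

Let $\Pi$ be the projection of $\mathrm{End}(\g_\C)$ onto $\ad\g_\C$ along its complement for the trace form. It commutes with the $\E_i$, so its squared Hilbert--Schmidt norm $|\Pi|_H^2$ is subharmonic by \eqref{bochner}. The squared norm of a projection is at least its rank, with equality exactly when the projection is orthogonal. Equality holds on $\pa U$, and therefore on $U$. So $\Pi$ is $H$-orthogonal, which means that $\ad\g_\C$ is stable under the adjoint $X\mapsto H^{-1}X^*H$.

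It follows that $H$, and hence $s$, normalizes $\ad\g_\C$. Every derivation of $\g_\C$ is inner, so by Schur's lemma $s$ is an element of $\ad\g_\C$ plus a scalar. The scalar vanishes because $\tr s=0$.
\end{proof}

\begin{proposition}\label{exist}
There is a smooth homogeneous map $s:\R^3_+\to i\g$ such that $\Omega(e^s\D^0e^{-s})=0$ and $\|s\|\le C_\delta\sigma^\delta$ for every $\delta\in(0,1)$.
\end{proposition}

\begin{proof}
Exhaust $\R^3_+$ by closed balls $U_n$, and let $s_n$ be given by Lemma \ref{dirichlet}. By Lemma \ref{compare} and \eqref{error}, $\Delta\|s_n\|\ge-C/(yR)$. On the other hand, \eqref{laplace} gives
\[
\Delta\sigma^\delta=-\delta R^{-2}\sigma^{\delta-2}\bigl(1-\delta+(1+\delta)\sigma^2\bigr)\le-\frac{\delta(1-\delta)}{yR}.
\]
The maximum principle gives $\|s_n\|\le C_\delta\sigma^\delta$, uniformly in $n$. By (b), a subsequence converges smoothly on compact sets to a solution $s$ with the same bounds.

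For $\kappa>0$, the function $s'(x)=s(\kappa x)$ is another solution with these bounds. By Lemma \ref{compare}, $e^{s'}e^{-s}$ is unitary. Hence $e^{2s'}=e^{2s}$ and $s'=s$.
\end{proof}

\subsection{Improved bounds near the boundary}
Interior estimates lose a factor of $y$ with each derivative, which is too much for the bound on $\alpha_1$ in \eqref{bc2}. We show that tangential derivatives lose nothing. In this subsection we use the Euclidean coordinates $(x_2,x_3,y)$. We work in the gauge $u$, near a boundary point $x_0$ with $R=1$, and we write $s$ for $u^{-1}su$.

\begin{proposition}\label{regular}
For every $\delta\in(0,1)$, every $n\ge0$ and every product $\pa^I$ of the derivatives $\pa_2,\pa_3$, we have $(y\nabla)^n\pa^Is=O(y^\delta)$ near $x_0$.
\end{proposition}

\begin{proof}
Rescale the ball of radius $y/2$ about a point at height $y$ to unit size. The coefficients of $\D^N$ are then uniformly bounded with all their derivatives, so $(y\nabla)^ns=O(1)$ by (b). Interpolation with Proposition \ref{exist} proves the case $|I|=0$.

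Let $L$ be the operator $\sum\E_i\E_i^\dagger$ of the pure Nahm pole, acting in the adjoint representation. Since $\Omega=0$ for that solution,
\[
L=\pa_y^2+X_2^2+X_3^2+\sum_j(Y_j+y^{-1}\ad\mathfrak t_j)^2 .
\]
This operator commutes with tangential translations. Put $\|v\|_\delta=\sup y^{-\delta}|v|$. If $v$ is smooth, vanishes outside a bounded set, and has $\|v\|_\delta<\infty$, then
\begin{equation}\label{linear}
\|v\|_\delta+\|y\nabla v\|_\delta\le C_\delta\|y^2Lv\|_\delta .
\end{equation}
Indeed, $\Delta|v|\ge-|Lv|$ and $\Delta y^\delta=-\delta(1-\delta)y^{\delta-2}$, so the maximum principle bounds the first term. The rescaled interior gradient estimate bounds the second.

Now let $\E_i$ be the operators of $\D^N$, acting by commutators. Equation \eqref{metric} reads
\[
\Omega(\D^N)+2\sum_i\E_i\bigl(\Theta(-2\ad s)^{-1}\E_i^\dagger s\bigr)=0 .
\]
Expand it and multiply by $y^2\Theta(-2\ad s)$. With $J=(s,y\nabla s)$, we obtain
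\begin{equation}\label{semilinear}
y^2Ls=\mathcal F(x,J)=y\mathcal F_1(x,J)+\mathcal F_2(x,J).
\end{equation}
Here $\mathcal F_1$ and $\mathcal F_2$ are smooth up to $y=0$, and $\mathcal F_2$ vanishes to second order at $J=0$. In particular $\pa_J\mathcal F$, and all the tangential $x$-derivatives of $\mathcal F$, are $O(y+|J|)$.

Assume the proposition for $|I|\le m$. Let $v=\pa^Is$ with $|I|=m$, and let $w$ be a tangential difference quotient of $v$. Uniformly in the step size,
\begin{equation}\label{quotient}
y\bigl(|w|+|y\nabla w|\bigr)\le Cy^\delta,\qquad |y^2Lw|\le Cy^\delta\bigl(1+|w|+|y\nabla w|\bigr).
\end{equation}
The first bound follows from the inductive hypothesis. For $m=0$, the second is the mean value theorem applied to \eqref{semilinear}. For $m\ge1$, differentiating \eqref{semilinear} gives
\begin{equation}\label{differentiated}
y^2Lv=\pa_J\mathcal F(x,J)\cdot(v,y\nabla v)+\mathcal G ,
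\end{equation}
where $\mathcal G$ involves only tangential derivatives of $J$ of order less than $m$. By the inductive hypothesis, the first tangential derivatives of $\mathcal G$ and of $\pa_J\mathcal F(x,J)$ are $O(y^\delta)$. This gives the second bound in \eqref{quotient}.

Let $\chi$ be a smooth cutoff equal to $1$ near $x_0$. The commutator $[y^2L,\chi]w$ is bounded by $C_\chi y(|w|+|y\nabla w|)$. So \eqref{quotient} gives
\[
|y^2L(\chi w)|\le Cy^\delta\bigl(|\chi w|+|y\nabla(\chi w)|\bigr)+C_\chi y^\delta ,
\]
with $C$ independent of $\chi$. For each step size, $\|\chi w\|_\delta$ and $\|y\nabla(\chi w)\|_\delta$ are finite. If $y$ is small enough on the support of $\chi$, the first term on the right can be absorbed in \eqref{linear}. The two norms are then bounded independently of the step size.

Thus $\pa^Is$ and $y\nabla\pa^Is$ are $O(y^\delta)$ for $|I|=m+1$. The bounds for larger $n$ follow from rescaled interior estimates for the linear equation \eqref{differentiated}, taken with $|I|=m+1$.
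\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{axis} and \ref{injective} give an injective map from the set of equivalence classes to $Z_\lambda$. Given a point of $Z_\lambda$, let $\D=e^s\D^0e^{-s}$ be the homogeneous solution of Proposition \ref{exist}. On a collar,
\[
u^{-1}\D u=g\D^Ng^{-1},\qquad g=u^{-1}e^su .
\]
The vector fields $\pa_z$ and $\pa_{\bar z}$ are tangential. So \eqref{DN}, Proposition \ref{regular} and homogeneity show that \eqref{bc2} holds for every $\epsilon<1$, together with the asserted derivative bounds. Thus $(\D,u)$ is a model knot solution, and its normal form is $\D^N$. Moreover $F_M=ug\Gamma^{-1}=e^s\Gamma_0^{-1}$ is smooth on $\R^3_+$, so the associated coset is $M+\n_M$.

Finally, if $\lambda\ne0$, then $N/\lambda$ belongs to $M+\n_M$. So we may take $M=N/\lambda$, which gives the second description of $Z_\lambda$.
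\end{proof}

\section{Consequences}

\subsection{The weights that occur}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $Z_{\lambda,\mu}\subset Z_\lambda$ be the set of points of weight $\mu$. The cosets $M+\n_M$ with $M\in K_\C\cdot\mu$ form a flag variety of $K_\C$, of dimension $\dim\n_\mu$. The pairs $(N,M+\n_M)$ with $N\in\lambda M+\n_M$ form an affine bundle over it, of total dimension $2\dim\n_\mu$, and this bundle maps equivariantly to $\kk_\C$. The set $Z_{\lambda,\mu}$ is the preimage of $S\cap\kk_\C$, which is the Slodowy slice of $\ee$ in $\kk_\C$. This slice has codimension $\dim(K_\C\cdot\ee)$ and is transverse to every orbit that it meets \cite[\S7.4]{Sl}. This gives smoothness and the dimension.

For $\kappa\in\C^*$, the map $N\mapsto\kappa^2\Ad(\kappa^{-\hh})N$ preserves the slice, and it contracts the slice to $\ee$ as $\kappa\to0$. Together with $M\mapsto\Ad(\kappa^{-\hh})M$, it identifies $Z_{\lambda,\mu}$ with $Z_{\kappa^2\lambda,\mu}$. If $Z_{\lambda,\mu}$ is nonempty, let $\kappa\to0$. By compactness of the flag variety, $\ee\in\n_M$ for some $M\in K_\C\cdot\mu$.

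Conversely, suppose that $\ee\in\n_M$ for such an $M$. Then $Z_{0,\mu}$ is nonempty. By transversality, $\lambda M+\ee$ is conjugate to a point of the slice when $\lambda$ is small. So $Z_{\lambda,\mu}$ is nonempty for small $\lambda$, and by rescaling for all $\lambda$.

(2) Here $K=G$ and $\iota=1$, and the regular dominant coweights are the elements $\hh/2+\omega$ with $\omega$ dominant. The element $\ee$ lies in a unique Borel subalgebra. So it is conjugate into $\n_\mu$ exactly when $\mu$ is regular. By Kostant's theorem \cite{Kos}, $S$ consists of regular elements and meets each regular orbit exactly once. For $\lambda\ne0$ this determines $N$, which is conjugate to $\lambda\mu$. For $\lambda=0$ it forces $N=\ee$, and the coset is then determined by $\mu$ and the Borel subalgebra containing $\ee$.

It remains to see that the choice of $u$ is immaterial. If $u$ and $u'$ are two choices for the same solution, then by \eqref{bc} the map $v=u'^{-1}u$ satisfies $|X_av|\le C\sigma^\epsilon/R$ and $|\pa_yv|\le C\sigma^\epsilon/y$. So $v$ converges uniformly to a constant as $\sigma\to0$. By \eqref{bc} again, this constant commutes with the $\mathfrak t_j$. For principal $\varrho$ and adjoint $G$, it is therefore $1$.

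(3) Here $c_2=c_3=0$ and $z$ is a multiple of $x_2+ix_3$. The rotation $z\mapsto e^{i\vartheta}z$ preserves the equations, and it pulls $\D^N$ back to $e^{i\vartheta\hh/2}\D^Ne^{-i\vartheta\hh/2}$. Give the rotated solution the boundary gauge $u(e^{i\vartheta}z,y)e^{i\vartheta\hh/2}$. Then $N$ is unchanged, and $F_M$ is replaced by $F_M(e^{i\vartheta}z,y)e^{i\vartheta M}$, which is smooth. Proposition \ref{injective} applies.
\end{proof}

\subsection{Homogeneity and rank}\label{last}

\begin{proof}[Proof of Theorem \ref{second}]
(1) Lemma \ref{vanish} and Proposition \ref{normalform} apply, and they give $\D$, $N$ and $g$. Since $\lambda\ne0$, the triple $\D$ is a flat connection on the simply connected space $\R^3_+$. On the collar it has the local parallel frame $ug\,y^{-\hh/2}z^{\hh/2}z^{-M}$, where $M=N/\lambda$. This frame is therefore single valued, so $\exp(2\pi iM)=\iota$, and it extends to a parallel frame $F_M$ on $\R^3_+$.

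Let $\D'$ be the model knot solution with the same $N$, and put $\gamma=F_M'F_M^{-1}$, so that $\D'=\gamma\D\gamma^{-1}$. On a collar, $\gamma=u'g'g^{-1}u^{-1}$ is bounded, and $\|\gamma\|\to1$ as $\sigma\to0$. Outside a smaller collar both connections are $O(1/R)$, so $|d\gamma|\le C\|\gamma\|/R$. Integrating along great circles of the spheres $R=\text{const}$ shows that $\gamma$ is bounded. By Lemma \ref{compare}, it takes values in $G$.

(2) Rotate so that $X_2$ is the only nonzero $X_a$. By Lemma \ref{vanish}, $P_0=P_1=P_3=0$. The second equation of \eqref{quat} then says that $P_2$ commutes with $D_y$ and with each $Q_j$. Choose a gauge with $p_2=0$, by parallel transport along $X_2$. In this gauge the solution is invariant under translations along $X_2$.

It follows that the solution is gauge equivalent to each of its dilates about a boundary point $x_0\ne0$ on the line $\R X_2$. By \eqref{bc}, as we magnify about $x_0$, these dilates converge in the gauge $u$ to the pure Nahm pole, uniformly on compact sets. The gauge transformations relating them to the original solution therefore have locally bounded derivatives. A subsequence converges in $C^0_{\rm loc}$, and then in $C^1_{\rm loc}$ by the transformation law for $A$. The limit is a gauge equivalence with the pure Nahm pole, and it is smooth by the same law.

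(3) By Lemma \ref{vanish}, all the $P_a$ vanish. After a rotation, $Y_1=0$, $Y_2=\pa_2$ and $Y_3=\pa_3$. The equations are then \eqref{HYM} with $\E_1=0$, $\xi_2=\pa_z$ and $\xi_3=\pa_y$, where $2z=x_2+ix_3$. These are the Bogomolny equations. Section \ref{s4} applies unchanged if we take $\lambda=1$ and associate to a triple the operators $\E_1=0$, $\E_2=\D_2$, $\E_3=\D_3$. It gives a model knot solution for each point of $Z_1$, with $y\alpha_3$ conjugate to $M$ along the axis as in Remark \ref{weight}.

For the last assertion, take $\varrho=0$ and a nonzero $\mu\in i\g$. Let $f$ be any finite real linear combination of the harmonic functions $\operatorname{Re}\bigl((x_2+ix_3)^n/(R+y)^n\bigr)$, $n\ge1$. The operators $\E_i=e^{-f\mu}\circ\xi_i\circ e^{f\mu}$ commute and have $\Omega=-2\mu\Delta f=0$. They are homogeneous and satisfy \eqref{bc}. The gauge invariant function $|q_1|=|\mu|\,|\pa_yf|$ determines $f$ up to sign, so these solutions form an infinite-dimensional family.
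\end{proof}

\end{document}
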